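\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathop{\mathrm{E}}\nolimits}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\OXS}{\mathrm{OXS}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\XOS}{\mathrm{XOS}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pgraph}[1]{\paragraph{#1.}}

\begin{document}

\title{Short Proofs for Valuation Compressions\\ in VCG-Based Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The VCG mechanism becomes tractable when bids are confined to a simple class, but its equilibria may then lose welfare. D\"utting, Henzinger, and Starnberger showed that with subadditive valuations and conservative additive bids the loss is at most a factor of $4$, for coarse correlated equilibria as well as for no-regret play. Their proof, like that of Feldman, Fu, Gravin, and Lucier before it, spends most of its effort on constructing a deviation that does not overbid. We show that no construction is needed: among the bids that satisfy the required inequality, one of smallest support cannot overbid. We also give short proofs of their bounds for non-additive bids. Along the way their lower bound of $2.4$ rises to $3$, and for gross substitutes bids their logarithmic upper bound drops to $8$.
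\end{abstract}

\section{Introduction}

A designer of a combinatorial auction has to decide how much the bidders may say. If they can report their full valuations, the Vickrey-Clarke-Groves (VCG) mechanism is truthful and efficient, but in general hard to compute. If they can only submit additive or gross substitutes bids, the outcome can be found in polynomial time, but truthful bidding is no longer available. D\"utting, Henzinger, and Starnberger~\cite{DHS} call such a restriction a \emph{valuation compression} and measure its cost by the \emph{Price of Anarchy}.

Their main result bounds this cost for \emph{conservative} bidders, who never bid more for a bundle than it is worth to them. With subadditive valuations and additive bids, every coarse correlated equilibrium achieves a quarter of the optimal welfare. With $\beta$-fractionally subadditive valuations and any class of bids between additive and XOS, it achieves a $1/(2\beta)$ fraction. Both guarantees extend to repeated play with vanishing regret.

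The difficult bound is the first one. A bidder who faces random prices does well by bidding an independent sample of those prices, but this sample need not be conservative. The simplest remedy that we know of is the one of Feldman et al.~\cite[Lemma~5]{FFGL}, which is also used in~\cite[Lemma~1]{DHS}.\footnote{Statement numbers refer to the arXiv versions of these papers.} It truncates each price vector on a maximal overpriced set and shows that the truncated vectors are conservative. It then compares winnings at true and at truncated prices, carries out the sampling argument for the distribution of truncated prices, and transfers the result back.

\pgraph{Our Contribution}
We prove the bound of $4$ without truncating any prices. The sampling argument gives a guarantee even if the bidder is charged her entire bid, as in an all-pay auction. Under that charge overbidding is pointless: withdrawing from an overbid bundle saves more than the bundle is worth, and by subadditivity it loses at most what the bundle is worth. So a bid of smallest support that meets the guarantee is automatically conservative. This observation replaces the maximal sets, the second price distribution, and the comparison between the two auctions. The whole proof is in Section~\ref{sec:additive}. It uses no earlier result and allows arbitrary tie-breaking.

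We then turn to non-additive bids. An example with two agents gives a lower bound of $3$ for subadditive valuations and OXS bids, where~\cite{DHS} has $2.4$. For the upper bound of $2\beta$ we condense the argument of~\cite{DHS} to a few lines; here we claim no new idea. As a supplement, which the other proofs do not use, we show that the bound for subadditive valuations is at most $8$ when bids are gross substitutes. Table~\ref{tab:results} collects the bounds. We do not revisit the $\mathcal{NP}$-hardness result of~\cite{DHS}, which is independent of them.

We leave open whether a constant bound holds for subadditive valuations and general XOS bids, and whether the constants $4$ and $8$ can be lowered.

\begin{table}[t]
\centering
\caption{\small Lower and upper bounds on the Price of Anarchy for coarse correlated equilibria. Bold entries improve on~\cite{DHS}; the others are known and are reproved here.}
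\label{tab:results}
\smallskip
\begin{tabular}{lcc}
\hline
bids & XOS valuations & subadditive valuations\\
\hline
additive & $[2,2]$ & $[2,4]$\\
OXS or GS & $[2,2]$ & $[\mathbf{3},\mathbf{8}]$\\
submodular or XOS & $[2,2]$ & $[\mathbf{3},O(\log m)]$\\
\hline
\end{tabular}
\end{table}

\pgraph{Related Work}
Second-price auctions with item bidding are analyzed in~\cite{CKS} for XOS valuations and in~\cite{BR,FFGL} for subadditive valuations; see~\cite{RST} for a survey. The closest work is~\cite{FFGL}. Up to the treatment of ties, our Lemma~\ref{lem:key} has the same statement as their Lemma~5, and the first paragraph of its proof is their sampling argument~\cite[Lemma~3]{FFGL}. Discarding an overpriced bundle goes back to~\cite{BR}, where prices are deterministic. What is new is to discard it from the final bid, after the expectation over prices has been taken.

Bounds for VCG with restricted bidding languages were obtained independently of~\cite{DHS} in~\cite{BLNP}. A bound of $2$ for additive bids is shown in~\cite{KST} in a model where deviations may overbid. It does not apply here, because our equilibria only have to withstand conservative deviations.

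\section{Preliminaries}

\pgraph{Combinatorial Auctions}
There are $n\ge 2$ agents and a set $M$ of $m$ items. Valuations $v_i$ and bids $b_i$ are monotone functions $2^M\to\mathbb{R}_{\ge0}$ that vanish on the empty set. Given a profile $b$ of bids, the VCG mechanism chooses a partition $X_1,\dots,X_n$ of $M$ that maximizes $\sum_i b_i(X_i)$, breaking ties in any way. Let $b_{-i}(S)$ be the largest total bid obtainable by dividing $S$ among the agents other than $i$. Agent $i$ faces the bundle prices
\[
p_i(S,b_{-i})=b_{-i}(M)-b_{-i}(M\setminus S).
\]
She pays $p_i(b)=p_i(X_i,b_{-i})$ and has utility $u_i(b)=v_i(X_i)-p_i(b)$. By the choice of the partition, $X_i$ maximizes $b_i(S)-p_i(S,b_{-i})$ over all bundles $S$. Comparison with $S=\emptyset$ gives $p_i(b)\le b_i(X_i)$. The welfare is $\SW(b)=\sum_i v_i(X_i)$. We write $O_1,\dots,O_n$ for a partition of maximum welfare and $\OPT$ for that welfare.

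\pgraph{Valuation Compressions}
Valuations come from a class $V$ and bids from a class $B$ that contains all additive functions. We refer to the hierarchy
\[
\OS\subset\OXS\subset\GS\subset\SM\subset\XOS\subset\CF
\]
of~\cite{LLN}. Here $\OS$, $\GS$, and $\SM$ are the additive, gross substitutes, and submodular functions, and $\CF$ consists of the subadditive ones, for which $v(S\cup T)\le v(S)+v(T)$. A function is in $\OXS$ if it is an OR of unit-demand functions, where the OR of several functions assigns to a bundle the best total value of a division among them.

A function $v$ is in $\beta$-$\XOS$ if for every bundle $Q$ some additive $a\le v$ has $a(Q)\ge v(Q)/\beta$. The class $\XOS$ is the case $\beta=1$, and then we say that $a$ \emph{supports} $v$ at $Q$. Subadditive functions are in $O(\log m)$-$\XOS$~\cite{Dob,BR}.\footnote{For completeness, let $v(Q)>0$ and let $A>0$ be the maximum of $a(Q)$ over additive $a\le v$. Given a nonempty $S\subseteq Q$, put weight $2A/|S|$ on each of its items, and delete sets whose weight exceeds their value until none is left. The remaining set $K$ has weight at most $A$, so $|K|\le|S|/2$, and $v(S)\le 2A+v(K)$ by subadditivity. Iterating from $S=Q$ gives $v(Q)\le 2A(1+\log_2 m)$.}

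\pgraph{Solution Concepts}
A bid $b_i$ is \emph{conservative} if $b_i(S)\le v_i(S)$ for all $S$. All bids, including deviations, must be conservative. A random profile $b$ is a \emph{coarse correlated equilibrium (CCE)} if no agent gains in expectation by switching to a fixed bid. It is a \emph{pure Nash equilibrium (PNE)} if in addition it is deterministic. Mixed Nash and correlated equilibria are also CCE. For an arbitrary random profile $b$ put
\[
U_i=\sup_{a}\E[u_i(a,b_{-i})]
\qquad\text{and}\qquad
r=\sum_i\bigl(U_i-\E[u_i(b)]\bigr),
\]
where $a$ ranges over the conservative additive bids of agent $i$. In a CCE we have $r\le0$. If $b$ is drawn uniformly from a sequence $b^1,\dots,b^T$ with vanishing average external regret, then $r\le o(1)$. Incomplete information is treated in Appendix~\ref{app:bayes}.

\pgraph{Price of Anarchy}
The \emph{Price of Anarchy (PoA)} is the supremum of $\OPT/\E[\SW(b)]$ over the equilibria under consideration. Our upper bounds have the form
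\[
2\E[\SW(b)]+r\ge\lambda\cdot\OPT .
\]
Such an inequality bounds the PoA for CCE by $2/\lambda$. It also shows that play with vanishing external regret has average welfare at least $(\lambda/2)\cdot\OPT-o(1)$.

\section{Upper Bounds for CCE and No-Regret Play with Additive Bids}\label{sec:additive}

We begin with the main bound. With additive bids, VCG sells each item to a highest bidder at the second-highest bid.

\begin{theorem}[\cite{DHS}]\label{thm:additive}
Let $V\subseteq\CF$ and $B=\OS$. Every random profile of conservative bids satisfies $2\E[\SW(b)]+r\ge\OPT/2$. In particular, the PoA for CCE is at most $4$.
\end{theorem}

The proof rests on one lemma. For additive functions $a$ and $q$, let $W(a,q)=\{j: a(j)>q(j)\}$.

\begin{lemma}\label{lem:key}
Let $v\in\CF$, let $Q\subseteq M$, let $q\ge0$ be a random additive function with finite mean, and let $\epsilon>0$. Then there is an additive bid $a\le v$ that vanishes outside $Q$ and satisfies
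\begin{equation}\label{eq:key}
\E[v(W(a,q))]-a(M)\ \ge\ \tfrac12 v(Q)-\E[q(Q)]-\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
First ignore the condition $a\le v$. Let $q'$ be an independent copy of $q$. The sets $\{j\in Q: q'(j)\ge q(j)\}$ and $\{j\in Q: q(j)\ge q'(j)\}$ cover $Q$ and have the same distribution, so each has expected value at least $v(Q)/2$. Hence bidding $q'(j)+\epsilon/m$ on each $j\in Q$, and zero elsewhere, satisfies~\eqref{eq:key} on average over $q'$, and therefore for some $q'$.

Among the additive bids that vanish outside $Q$ and satisfy~\eqref{eq:key}, let $a$ have the fewest nonzero entries. Suppose that $a(S)>v(S)$ for some $S$, and set $a$ to zero on $S$. This lowers $a(M)$ by $a(S)$, and by subadditivity it lowers $v(W(a,q))$ by at most $v(S)$ for every $q$. So~\eqref{eq:key} still holds with fewer nonzero entries, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
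Fix an agent $i$ and let $q(j)=\max_{k\ne i}b_k(j)$. If she bids $a$, she wins all of $W(a,q)$ and pays at most $a(M)$. Lemma~\ref{lem:key} with $\epsilon\to0$ thus gives, for every bundle $Q$,
\begin{equation}\label{eq:half}
U_i\ge\tfrac12 v_i(Q)-\E[p_i(Q,b_{-i})].
\end{equation}
The bundles $O_i$ are disjoint and the bids are conservative, so
\[
\sum_i p_i(O_i,b_{-i})\le\sum_{j\in M}\max_k b_k(j)=\sum_k b_k(X_k)\le\SW(b).
\]
As payments are nonnegative, summing~\eqref{eq:half} with $Q=O_i$ yields
\[
\E[\SW(b)]+r\ \ge\ \sum_i U_i\ \ge\ \tfrac12\OPT-\E[\SW(b)].\qedhere
\]
\end{proof}

The proof also shows that $\sum_iU_i\ge\OPT/2-\E[\sum_k b_k(X_k)]$. This is the relaxed $(1/2,0,1)$-smoothness inequality of~\cite[Proposition~1]{DHS}, with a supremum over deviations. The slack $\epsilon$ only serves to break ties. If the deviating agent wins ties, as in~\cite{DHS}, the same proof with $\ge$ in the definition of $W$ and $\epsilon=0$ gives bids that satisfy the inequality exactly.

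\section{A Lower Bound for PNE with Non-Additive Bids}

For additive bids and subadditive valuations the PoA for PNE is at most $2$~\cite{BR}. Richer bids can do worse. Our example follows the layout of~\cite[Theorem~4]{DHS}: each of two agents holds the half of the items that the other prefers, and one bundle is worth twice as much as its proper subsets.

\begin{theorem}\label{thm:lower}
Let $V=\CF$ and $\OXS\subseteq B\subseteq\XOS$. For every $\epsilon\in(0,1)$ there is an instance whose PoA for PNE is at least $3/(1+\epsilon)$.
\end{theorem}

\begin{proof}
For $i=1,2$ take an item $t_i$ and a set $R_i$ of more than $1+1/\epsilon$ further items. Define
\[
w_i(S)=\one[t_i\in S]+\one[S\cap R_i\ne\emptyset]+\one[R_i\subseteq S],
\qquad
g_i(S)=\one[t_i\in S]+\epsilon\cdot\one[S\cap R_i\ne\emptyset].
\]
The function $w_i$ is subadditive, because if two sets cover $R_i$, then one contains it or both meet it. The function $g_i$ is an OR of two unit-demand functions. Agent $1$ has the subadditive valuation $\max(w_1,g_2)$ and bids $g_2$. Agent $2$ has valuation $\max(w_2,g_1)$ and bids $g_1$. These bids are conservative, and $\OPT\ge6$.

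Agent $1$ receives $t_2$ and at least one item of $R_2$, and symmetrically for agent $2$. So each has value $1+\epsilon$ and pays nothing. It remains to show that agent $1$ cannot gain by a conservative bid $a\in\XOS$. Let $X$ be the bundle that $a$ wins.

If $R_1\not\subseteq X$, then $w_1(X)\le\one[t_1\in X]+1$ and she pays $\one[t_1\in X]$. As $g_2(X)\le1+\epsilon$, her utility is at most $1+\epsilon$.

If $R_1\subseteq X$, let $c$ support $a$ at $X$. Handing any $j\in R_1$ to agent $2$ would raise his bid by $\epsilon$, so $c(j)\ge a(X)-a(X\setminus\{j\})\ge\epsilon$. Then $a(R_1\setminus\{j\})\ge\epsilon(|R_1|-1)>1=v_1(R_1\setminus\{j\})$, and $a$ is not conservative.
\end{proof}

\section{Upper Bounds for CCE and No-Regret Play with Non-Additive Bids}

Part~(a) of the next theorem is the second upper bound of~\cite{DHS}. It gives a PoA of at most $2$ for XOS valuations and of $O(\log m)$ for subadditive ones. Part~(b) removes the logarithm for OXS and GS bids.

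\begin{theorem}\label{thm:nonadditive}
Let $\OS\subseteq B\subseteq\XOS$. Every random profile of conservative bids satisfies $2\E[\SW(b)]+r\ge\lambda\cdot\OPT$, where
\begin{enumerate}
\item[(a)] $\lambda=1/\beta$ if $V\subseteq\beta\text{-}\XOS$, and
\item[(b)] $\lambda=1/4$ if $V\subseteq\CF$ and $B\subseteq\GS$.
\end{enumerate}
In particular, the PoA for CCE is at most $2\beta$ and $8$, respectively.
\end{theorem}

We need two lemmas. The first takes the place of the highest bids on the items, and the second takes the place of~\eqref{eq:half}.

\begin{lemma}\label{lem:prices}
For conservative XOS bids $b$ and every partition $Q_1,\dots,Q_n$ of $M$,
\[
\sum_i\bigl(p_i(Q_i,b_{-i})-p_i(b)\bigr)\le\sum_k b_k(X_k)\le\SW(b).
\]
\end{lemma}

\begin{proof}
Let $z$ be the additive function that agrees on each $X_k$ with a function supporting $b_k$ at $X_k$. Since the VCG allocation maximizes the total bid, $b_{-i}(M\setminus X_i)=z(M\setminus X_i)$. Giving $X_k\setminus Q_i$ to each $k\ne i$ shows that $b_{-i}(M\setminus Q_i)\ge z(M\setminus X_i)-z(Q_i)$. Subtracting, $p_i(Q_i,b_{-i})-p_i(b)\le z(Q_i)$. Now sum over $i$ and use $z(M)=\sum_k b_k(X_k)$.
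\end{proof}

\begin{lemma}\label{lem:deviation}
In both cases of Theorem~\ref{thm:nonadditive}, every agent $i$ and every bundle $Q$ satisfy
\begin{equation}\label{eq:deviation}
U_i\ge\lambda\, v_i(Q)-\E[p_i(Q,b_{-i})].
\end{equation}
\end{lemma}

\begin{proof}
(a) Bid an additive $a\le v_i$ with $a(Q)\ge v_i(Q)/\beta$. The bundle $X$ that this bid wins satisfies
\[
v_i(X)-p_i(X,b_{-i})\ge a(X)-p_i(X,b_{-i})\ge a(Q)-p_i(Q,b_{-i}).
\]

(b) Put $g=b_{-i}$ and $g(j\mid S)=g(S\cup\{j\})-g(S)$. We use two standard facts: an OR of gross substitutes functions is gross substitutes~\cite{Murota,LLN}, and gross substitutes functions are submodular~\cite{GulS}. Thus $g$ is submodular.

Fix $R\subseteq Q$, and let $q_R(j)=g(j\mid M\setminus R)$ for $j\in R$ and $q_R(j)=0$ otherwise. We claim that an additive bid $a$ that vanishes outside $R$ wins all of $W(a,q_R)$. The bundle $X$ that it wins maximizes $a(X)+g(M\setminus X)$, and by monotonicity so does $X\cap R$. Adding an item $j\in R\setminus X$ to $X\cap R$ raises the first term by $a(j)$, and by submodularity it lowers the second by at most $q_R(j)$. Hence $a(j)\le q_R(j)$, which proves the claim. The payment is at most $a(M)$, so Lemma~\ref{lem:key} gives
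\[
U_i\ge\tfrac12v_i(R)-\E[q_R(R)].
\]

Now average over a uniformly random subset $R$ of $Q$. By subadditivity, $\E_R[v_i(R)]\ge v_i(Q)/2$. Order the items of $Q$, and let $Y_j$ consist of $M\setminus Q$ and the items of $Q\setminus R$ that precede $j$. Whether $j$ lies in $R$ is decided by a fair coin that is independent of $Y_j$. So for every fixed $g$, by submodularity and telescoping,
\[
\E_R[q_R(R)]\le\E_R\sum_{j\in R}g(j\mid Y_j)=\E_R\sum_{j\in Q\setminus R}g(j\mid Y_j)=\E_R[g(M\setminus R)]-g(M\setminus Q)\le p_i(Q,b_{-i}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonadditive}]
Apply Lemmas~\ref{lem:deviation} and~\ref{lem:prices} to the bundles $O_1,\dots,O_n$:
\[
\E[\SW(b)]+r=\sum_i\bigl(U_i+\E[p_i(b)]\bigr)\ge\lambda\cdot\OPT-\E[\SW(b)].\qedhere
\]
\end{proof}

\section{A Matching Lower Bound for PNE}

The bound of $2$ for XOS valuations is tight. In~\cite{DHS} this is deduced from the additive case by an outcome closure argument. The standard example for additive bids~\cite{CKS} can instead be checked against all deviations directly.

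\begin{theorem}[\cite{DHS}]
Let $\OXS\subseteq V$ and $\OS\subseteq B$. Then the PoA for PNE is at least $2$.
\end{theorem}

\begin{proof}
Take two items and two unit-demand agents. Agent $i$ values item $i$ at $2$ and the other item at $1$, and she bids $1$ on the other item only. Each agent has utility $1$, the welfare is $2$, and $\OPT=4$. For agent $i$, a bundle that contains item $i$ is worth $2$ and costs $1$, and any other bundle is worth at most $1$. So no deviation is profitable.
\end{proof}

\appendix

\section{Extension to Incomplete Information}\label{app:bayes}

Let the valuations be drawn independently, with $\E[\OPT]<\infty$. In a \emph{mixed Bayes-Nash equilibrium}, each agent's conservative bid is a best response given her own valuation. The upper bounds carry over by the usual resampling argument, as in~\cite{FFGL}.

\begin{theorem}
In the settings of Theorems~\ref{thm:additive} and~\ref{thm:nonadditive}, with $\lambda=1/2$ in the former, every mixed Bayes-Nash equilibrium satisfies $\E[\SW(b)]\ge(\lambda/2)\cdot\E[\OPT]$.
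\end{theorem}

\begin{proof}
Let $\phi_i(v_i)$ be the expected utility of agent $i$ with valuation $v_i$. The distribution of $b_{-i}$ does not depend on $v_i$. So~\eqref{eq:half} or~\eqref{eq:deviation} gives $\phi_i(v_i)\ge\lambda\, v_i(Q)-\E[p_i(Q,b_{-i})]$ for all $v_i$ and $Q$. Draw a fresh valuation profile $\tilde v$, independent of $(v,b)$, and let $\tilde O$ be its optimal partition. Substitute $\tilde v_i$ and $\tilde O_i$, take expectations, and sum over $i$. Since $\E[\phi_i(\tilde v_i)]=\E[u_i(b)]$, Lemma~\ref{lem:prices} gives
\[
\E[\SW(b)]\ \ge\ \lambda\E[\OPT]-\E\sum_i\bigl(p_i(\tilde O_i,b_{-i})-p_i(b)\bigr)\ \ge\ \lambda\E[\OPT]-\E[\SW(b)].\qedhere
\]
\end{proof}

\end{document}
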